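\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{ass}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Ep}{\mathcal{E}_{\rm p}}
\newcommand{\Coo}{\mathcal{C}^{1,1}}

\title{Short proofs of the spectral properties of\\
non-selfadjoint discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
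Let $H_0$ be the discrete Laplacian on $\Z$ and let $V$ be a compact, possibly
non-selfadjoint, perturbation. We give short proofs, at full strength, of the main
theorems of Bourget, Sambou and Taarabt on $H_0+V$. For exponentially decaying $V$,
one algebraic factorization yields the finiteness of the discrete spectrum, the
limiting absorption principle and the absence of resonances near the thresholds.
The abstract non-selfadjoint Mourre theorem, under the optimal regularity $\Coo$,
follows from one energy estimate in a uniformly local norm, without deformed
resolvents or differential inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

A non-selfadjoint compact perturbation $V$ does not move the essential spectrum of
the discrete Laplacian $H_0$, but it may create eigenvalues that accumulate inside
it. Bourget, Sambou and Taarabt \cite{bst} showed how the regularity of $V$ controls
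these eigenvalues and produces Limiting Absorption Principles (LAP). For the model,
their analysis culminates in \cite[Theorem 2.5]{bst}: if the matrix of $V$ decays
exponentially, the discrete spectrum of $H_0+V$ is finite and a LAP holds off a
finite set. Their main abstract result, \cite[Theorem 5.1]{bst}, is a Mourre theorem
for non-selfadjoint operators of class $\Coo$. We give new proofs of both, and we
also prove the companion results \cite[Theorems 2.2--2.4, 2.6, 2.7]{bst}.

For complex Jacobi matrices, finiteness of the discrete spectrum is known from Jost
functions and perturbation determinants \cite{eg}. For full matrices, the proof in
\cite{bst}, extended in \cite{bst2}, combines complex scaling inside the spectrum
with a separate study of the thresholds. One can also follow the standard route of
continuing the free Green function in the Joukowski variable. This requires kernel
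estimates, and a meromorphic Fredholm theorem to handle the poles at the thresholds.

The LAP from a positive commutator is due to Mourre \cite{mo1}. It was proved under
the condition $\Coo$ in \cite[Theorem 7.3.1]{abg}, and extended to dissipative
operators by Royer \cite{ro1,ro2}. All the proofs we know at the level $\Coo$,
including \cite{bst} and the recent \cite{ab,kr}, regularize the operator, invert a
deformed family and integrate a differential inequality. Gol\'enia and Jecko
\cite{gj} and G\'erard \cite{ge} avoided this by commuting with a bounded function
of the conjugate operator, but for selfadjoint operators of class $C^2$.

Our proofs rest on two ideas.

The first is to factor $H_0-z$, up to a rank one term, through the shift that points
away from the origin. Exponential weights pass through the two factors exactly, and
the rank one term is absorbed into the perturbation. The result is a holomorphic
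compact family on a disk, in which the thresholds are ordinary points. No Green
function, determinant or complex scaling is needed. The factorization is a
whole-line variant of the elementary Wiener--Hopf factorization of the free
half-line Jacobi matrix, whose Green function is likewise regular at the thresholds
\cite[Section 2]{ks}.

The second is to run the energy method in a norm invariant under integer
translations of the rescaled conjugate operator. The mass of a solution in one
spectral window is bounded by the source term plus a small multiple of the largest
such mass, which can be absorbed. The condition $\Coo$ is just what makes the errors
summable. The monotone multiplier comes from \cite{gj,ge}. Resolvent bounds in such
norms go back, under second order commutator assumptions, to Mourre \cite{mo2}; see
also \cite{jp}. The approximation we use is Jackson's, and similar smoothings appear
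in \cite{abg,kr}. To our knowledge, their combination into a direct proof at the
level $\Coo$ is new. It gives the uniform bounds stated in \cite{bst}; we do not
discuss the continuity of boundary values.

Section \ref{s:results} states the results for the model. Section \ref{s:scaling}
treats analytic perturbations. There the idea is the classical one of Aguilar and
Combes \cite{ac}, arranged so that no flow has to be computed and no eigenvalue has
to be followed along the deformation. Sections \ref{s:exp} and \ref{s:mourre} contain
the two new proofs. They are independent of each other, and no result of \cite{bst}
is used anywhere.

\medskip\noindent
{\bf Notations.} Hilbert spaces are separable, and scalar products are linear on the
right. For a bounded operator $L$, we write $\re L=(L+L^*)/2$ and
$\im L=(L-L^*)/2i$. The set of its eigenvalues is $\Ep(L)$, and
$\sigma_{\rm disc}(L)$ is the set of isolated ones of finite algebraic multiplicity.
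We put $\bra x\ket=(1+x^2)^{1/2}$ and $\C^\pm=\{z:\pm\im z>0\}$. The canonical basis
of $\ell^2(\Z)$ is $(e_n)$, and
$\ell^2_\delta(\Z)=\{x:\sum_n\e^{\delta|n|}|x(n)|^2<\infty\}$.

Given a selfadjoint operator $A$, set $L(t)=\e^{itA}L\e^{-itA}$. We write
$L\in C^1(A)$ if this function is strongly $C^1$. This is equivalent to the
boundedness of the form $[A,L]$, and then $L'(0)=i[A,L]$. We write
$L\in\mathcal A(A)$ if $L(\cdot)$ extends holomorphically to a disk centered at $0$,
and $L\in\Coo(A)$ if
\[
\int_0^1\|L(t)+L(-t)-2L\|\,\frac{dt}{t^2}<\infty .
\]
Besides elementary spectral theory, we use two textbook facts.
\begin{itemize}
\item[(F)] \cite[Theorem VI.14]{rs} Let $K$ be holomorphic on a connected open set
$\Omega$, with compact values, and let $I+K$ be invertible at one point. Then $I+K$
is invertible off a set with no limit point in $\Omega$, and its inverse is
meromorphic on $\Omega$.
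\item[(R)] \cite[(5.2.19)]{abg} If $L\in\Coo(A)$, then $t\mapsto L(t)$ is $C^1$ in
operator norm.
\end{itemize}

\section{Model and main results}\label{s:results}

\subsection{The model}

On $\ell^2(\Z)$, let $(H_0x)(n)=2x(n)-x(n+1)-x(n-1)$. In the Fourier representation,
$H_0$ is the multiplication by $2-2\cos\alpha$. It has spectrum $[0,4]$ and no
eigenvalue. For compact $V$, put $H_V=H_0+V$. By Weyl's theorem
$[0,4]\subset\sigma(H_V)$, so that
$\sigma_{\rm disc}(H_V)\subset\sigma(H_V)\setminus[0,4]$.

The conjugate operator $A_0$ is, in the Fourier representation, the selfadjoint
closure of $-i(\sin\alpha\,\partial_\alpha+\partial_\alpha\sin\alpha)$ on smooth
periodic functions. On this core, $i[A_0,H_0]$ is the multiplication by
$4\sin^2\alpha$. Hence $H_0\in C^1(A_0)$ and
\begin{equation}\label{comm}
i[A_0,H_0]=H_0(4-H_0).
\end{equation}

\subsection{Discrete spectrum}

A vector $\varphi$ is analytic for $A_0$ if $\sum_kt^k\|A_0^k\varphi\|/k!<\infty$ for
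some $t>0$. In that case it lies in the range of $\e^{-t|A_0|}$.

\begin{theo}[{\cite[Theorems 2.2 and 2.3]{bst}}]\label{t:an}
Let $V\in\mathcal A(A_0)$ be compact. Then $\sigma_{\rm disc}(H_V)$ has no limit
point outside $\{0,4\}$. There is also a set $\mathcal D\subset(0,4)$, with no limit
point outside $\{0,4\}$, such that every interval $\Delta_0$ with
$\overline{\Delta_0}\subset(0,4)\setminus\mathcal D$ admits $\delta_0>0$ for which
\begin{equation}\label{lap}
\sup_{\re z\in\Delta_0,\ 0<|\im z|<\delta_0}
|\bra\varphi,(z-H_V)^{-1}\psi\ket|<\infty
\end{equation}
for all analytic vectors $\varphi,\psi$ of $A_0$.
\end{theo}

\subsection{Resonances}

\begin{ass}\label{a:exp}
For some $\delta>0$, we have
$\sup_{n,m}\e^{\delta(|n|+|m|)}|\bra e_n,Ve_m\ket|<\infty$.
\end{ass}

Let $W$ be the multiplication by $\e^{-\delta|n|/2}$, whose range is
$\ell^2_\delta(\Z)$. Put $z_0(k)=k^2$ and $z_4(k)=4-k^2$. The resonances near
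$\mu\in\{0,4\}$ are the points $z_\mu(k)$ for which $k\neq0$ is a pole of the
continuation, from $\im k>0$, of
\begin{equation}\label{res}
k\longmapsto W(H_V-z_\mu(k))^{-1}W .
\end{equation}
(For $\mu=4$, the definition in \cite{bst} differs only by a sign and a conjugation
by $(-1)^n$, which do not affect poles.)

\begin{theo}[{\cite[Theorems 2.4 and 2.5]{bst}}]\label{t:exp}
Under Assumption \ref{a:exp}, the following hold.
\begin{enumerate}
\item[(a)] The set $\sigma_{\rm disc}(H_V)$ is finite.
\item[(b)] There is a finite set $\mathcal D'\subset(0,4)$ such that every interval
$\Delta_0$ with $\overline{\Delta_0}\subset(0,4)\setminus\mathcal D'$ admits
$\delta_0>0$ for which \eqref{lap} holds for all $\varphi,\psi\in\ell^2_\delta(\Z)$.
\item[(c)] For $\mu\in\{0,4\}$, the function \eqref{res} continues meromorphically to
a neighborhood of $k=0$. In particular, there is no resonance $z_\mu(k)$ with
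$k\ne0$ small enough.
\end{enumerate}
\end{theo}

\subsection{Embedded eigenvalues and Limiting Absorption Principles}

In the next two theorems, $V$ is compact, $\pm\im V\ge0$ for one choice of the sign,
$s>1/2$, and $\Delta$ is an open interval with $\overline\Delta\subset(0,4)$. The LAP
on an interval $\Delta_0$ means that
\begin{equation}\label{lap2}
\sup_{\re z\in\Delta_0,\ \mp\im z>0}
\|\bra A_0\ket^{-s}(z-H_V)^{-1}\bra A_0\ket^{-s}\|<\infty .
\end{equation}

\begin{theo}[{\cite[Theorem 2.6]{bst}}]\label{t:sign}
{\rm(a)} If $V\in C^1(A_0)$ and $[A_0,\re V]$ is compact, then
$\Ep(H_V)\cap\overline\Delta$ is a finite subset of $\Ep(\re H_V)$, and its points
have finite geometric multiplicity.

{\rm(b)} If $V\in\Coo(A_0)$, then \eqref{lap2} holds whenever
$\overline{\Delta_0}\subset\Delta\setminus\Ep(\re H_V)$.
\end{theo}

\begin{theo}[{\cite[Theorem 2.7]{bst}}]\label{t:weak}
If $V\in\Coo(A_0)$ and $i[A_0,\re V]\pm\beta\im V\ge0$ for some $\beta\ge0$, then
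\eqref{lap2} holds with $\Delta_0=\Delta$.
\end{theo}

Both follow from the abstract Theorem \ref{t:mourre} below.

\section{Complex scaling}\label{s:scaling}

\subsection{The free operator}

By \eqref{comm}, $H_0(\theta)=\e^{i\theta A_0}H_0\e^{-i\theta A_0}$ solves the
logistic equation $Y'=Y(4-Y)$ with $Y(0)=H_0$. By uniqueness,
\begin{equation}\label{logistic}
H_0(\theta)=G_\theta(H_0),\qquad
G_\theta(\lambda)=\frac{4\lambda}{\lambda+(4-\lambda)\e^{-4\theta}} .
\end{equation}
This is holomorphic for $|\im\theta|<\pi/4$. For real $y$ and $\lambda\in(0,4)$, the
number $\im G_{iy}(\lambda)$ is a positive multiple of $\sin4y$. Therefore
\begin{equation}\label{arc}
\sigma(H_0(\pm iy))\subset\C^\pm\cup\{0,4\},\qquad 0<y<\pi/4 .
\end{equation}

\subsection{Proof of Theorem \ref{t:an}}

Let $V(\theta)$ be holomorphic for $|\theta|<R$, with $R\le\pi/4$. It is compact
there, because its class modulo compact operators is holomorphic and vanishes for
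real $\theta$. Apply (F) to $V(\theta)(H_0(\theta)-z)^{-1}$, which is small for large
$|z|$. We find that $(H_V(\theta)-z)^{-1}$ is meromorphic on the unbounded component
of $\C\setminus\sigma(H_0(\theta))$.

For $0<t<R$, put $\Lambda_t=\e^{-t|A_0|}$ and
$F_t(z)=\Lambda_t(H_V-z)^{-1}\Lambda_t$. For large $|z|$,
\begin{equation}\label{ac}
F_t(z)=(\Lambda_t\e^{-i\theta A_0})\,(H_V(\theta)-z)^{-1}\,
(\e^{i\theta A_0}\Lambda_t),\qquad |\theta|<t .
\end{equation}
Indeed, this holds for real $\theta$, and the three factors are bounded and
holomorphic in $\theta$. Take $\theta=\pm it/2$. By \eqref{arc}, the right side
continues $F_t$ meromorphically from $\C^\mp$ to a neighborhood of
$\overline{\C^\mp}\setminus\{0,4\}$. Let $\mathcal P$ be the set of poles of these
two continuations in the respective sets $\overline{\C^\mp}\setminus\{0,4\}$. It has
no limit point outside $\{0,4\}$.

Since $\Lambda_t$ is injective with dense range, multiplying on both sides by it
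cannot annihilate a Laurent coefficient. This has two consequences. First,
$\mathcal P$ contains $\sigma(H_V)\setminus[0,4]$, which is the set of poles of the
resolvent off $[0,4]$. This proves the first assertion. Second, $\mathcal P$ does not
depend on $t$, because $F_t=\Lambda_{t-t'}F_{t'}\Lambda_{t-t'}$ for $t'<t$.

Set $\mathcal D=\mathcal P\cap(0,4)$. Given $\Delta_0$, choose $\delta_0$ so that the
rectangle $\overline{\Delta_0}+i[-\delta_0,\delta_0]$ misses $\mathcal P$. Then each
$F_t$ is bounded on the non-real part of this rectangle. Any two analytic vectors
lie in the range of $\Lambda_t$ for small $t$, and \eqref{lap} follows. \qed

\section{Exponentially decaying perturbations}\label{s:exp}

\subsection{A factorization}

Let $P$ be the orthogonal projection onto $e_0$, and define the outward shift $N$ by
\[
Ne_0=e_1+e_{-1},\qquad Ne_n=e_{n+\operatorname{sgn}n}\quad(n\ne0).
\]
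With $q=\e^{-\delta/2}$, one checks on the basis that
\begin{equation}\label{shift}
N+N^*=2-H_0,\qquad N^*N=I+P,\qquad WN=qNW .
\end{equation}
Moreover $\|N^j\|=\sqrt2$ for $j\ge1$, so $I-wN$ and $I-wN^*$ are invertible for
$|w|<1$. The Joukowski map $z(w)=2-w-w^{-1}$ is a bijection from $\{0<|w|<1\}$ onto
$\C\setminus[0,4]$. The first two identities in \eqref{shift} give
\begin{equation}\label{fact0}
w\,(H_V-z(w))=(I-wN^*)(I-wN)+wV-w^2P .
\end{equation}

\subsection{Proof of Theorem \ref{t:exp}}

Assumption \ref{a:exp} gives $V=W\mathscr VW$ with $\mathscr V$ Hilbert--Schmidt.
Also $P=WPW$. On the disk $|w|<1/q$, define
\[
L(w)=(I-qwN)^{-1}W,\qquad L^\sharp(w)=W(I-qwN^*)^{-1},\qquad
K(w)=L^\sharp(w)(w\mathscr V-w^2P)L(w).
\]
The family $K$ is holomorphic and compact, and $K(0)=0$. By (F), $(I+K)^{-1}$ is
meromorphic on this disk. Since $1/q>1$, the set $Z$ of points of the \emph{closed}
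unit disk where $I+K$ is not invertible is finite.

For $0<|w|<1$, the last identity in \eqref{shift} gives $L(w)=W(I-wN)^{-1}$ and
$L^\sharp(w)=(I-wN^*)^{-1}W$. Thus \eqref{fact0} reads
\[
w\,(H_V-z(w))=(I-wN^*)\,(I+K(w))\,(I-wN).
\]
Hence $\sigma(H_V)\setminus[0,4]$ is contained in the finite set $z(Z)$, which proves
(a). For $w\notin Z$, inversion yields
\begin{equation}\label{fact}
W(H_V-z(w))^{-1}W=w\,L(w)\,(I+K(w))^{-1}L^\sharp(w).
\end{equation}

Put $\mathcal D'=z(Z)\cap(0,4)$. Given $\Delta_0$, choose $\delta_0$ so that
$\overline{\Delta_0}+i[-\delta_0,\delta_0]$ misses $z(Z)$. The preimage of this
rectangle in the closed unit disk is compact and misses $Z$, so the right side of
\eqref{fact} is bounded on it. This proves (b).

Finally, substitute $w=\pm\e^{2i\arcsin(k/2)}$ with $k$ small. Then $z(w)$ equals
$z_0(k)$ or $z_4(k)$ according to the sign, and $|w|<1$ when $\im k>0$. The right
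side of \eqref{fact} is meromorphic near $w=\pm1$, and poles are isolated. This
proves (c). \qed

\section{Positive commutators}\label{s:mourre}

\subsection{Abstract results}

Let $A$ be selfadjoint and let $H\in C^1(A)$ be bounded. Write $S=\re H$, and let
$E$ be the spectral measure of $S$. Let $\sigma_+$ and $\sigma_-$ be the maximum and
the minimum of $\sigma(\im H)$. On an open interval $\Delta$, consider the following
conditions.
\begin{itemize}
\item[(M$_\pm$)] There are $a,b>0$ and $\beta\ge0$ such that
$i[A,S]\pm\beta(\sigma_\pm-\im H)\ge aE(\Delta)-bE(\Delta)^\perp$.
\item[(M)] There are $c>0$ and a compact $K$ such that
$E(\Delta)\,i[A,S]\,E(\Delta)\ge cE(\Delta)+K$.
\end{itemize}
For $0<\epsilon\le1$, put $\Pi_n=\one_{[n,n+1)}(\epsilon A)$ and
\[
\|u\|_\infty=\sup_{n\in\Z}\|\Pi_nu\|,\qquad \|u\|_1=\sum_{n\in\Z}\|\Pi_nu\| .
\]
Then $\|u\|_\infty\le\|u\|\le\|u\|_1$ and $|\bra v,u\ket|\le\|v\|_\infty\|u\|_1$.

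\begin{theo}\label{t:mourre}
Let $H\in\Coo(A)$ satisfy {\rm(M$_\pm$)} on $\Delta$, and let $\Delta_0$ be a bounded
interval with $\overline{\Delta_0}\subset\Delta$. There are $\epsilon\in(0,1]$ and
$C$ such that
\begin{equation}\label{amalgam}
\|(z-H)^{-1}f\|_\infty\le C\|f\|_1
\end{equation}
for all $f$, whenever $\re z\in\Delta_0$ and $\pm(\im z-\sigma_\pm)>0$. In
particular, for every $s>1/2$,
\begin{equation}\label{lap3}
\sup_{\re z\in\Delta_0,\ \pm(\im z-\sigma_\pm)>0}
\|\bra A\ket^{-s}(z-H)^{-1}\bra A\ket^{-s}\|<\infty .
\end{equation}
\end{theo}

The bound \eqref{lap3} is \cite[Theorem 5.1]{bst}.

\begin{cor}[{\cite[Corollary 5.2]{bst}}]\label{c:mourre}
Assume {\rm(M)} on $\Delta$.
\begin{enumerate}
\item[(a)] If $\lambda\in\Delta$ and $\lambda+i\sigma_\pm\in\Ep(H)$, then
$\lambda\in\Ep(S)$. These eigenvalues of $H$ are finite in number and have finite
geometric multiplicity.
\item[(b)] If $H\in\Coo(A)$, then \eqref{lap3} holds, with both signs, for every
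bounded interval $\Delta_0$ with $\overline{\Delta_0}\subset\Delta\setminus\Ep(S)$.
\end{enumerate}
\end{cor}

\subsection{A commutator expansion}

In this subsection and the next, $H\in\Coo(A)$ and $B=i[A,H]=H'(0)$. We first
approximate $H$ by operators of finite band width with respect to $A$.

\begin{lem}\label{l:band}
There are bounded operators $H_r$, $r>0$, such that
$\int_0^\infty\|H-H_r\|\,dr<\infty$ and $\one_I(A)H_r\one_J(A)=0$ for all intervals
$I,J$ at distance at least $r$.
\end{lem}

\begin{proof}
Take an even Schwartz function $k$ such that $\hat k(\xi)=\int k(t)\e^{it\xi}dt$ is
supported in $[-1,1]$ and $\hat k(0)=1$. Set $H_r=\int k(t)H(t/r)\,dt$ and
$\omega(t)=\|H(t)+H(-t)-2H\|\le4\|H\|$. As $k$ is even,
$\|H-H_r\|\le\frac12\int|k(t)|\,\omega(t/r)\,dt$. Therefore
\[
\int_0^\infty\|H-H_r\|\,dr\le\frac12\int|tk(t)|\,dt
\int_0^\infty\omega(\tau)\frac{d\tau}{\tau^2}<\infty .
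\]
For the second property, let $E_A$ be the spectral measure of $A$. The same averaging
applied to a rank one operator $|\varphi\ket\bra\psi|$ has matrix elements
\[
\iint\hat k\Big(\frac{x-y}{r}\Big)\bra v,E_A(dx)\varphi\ket\,
\bra\psi,E_A(dy)u\ket ,
\]
which vanish if $v=\one_I(A)v$ and $u=\one_J(A)u$. Since $H$ is the strong limit of a
bounded sequence of finite rank operators, dominated convergence concludes the proof.
\end{proof}

\begin{lem}\label{l:comm}
Let $h,g_1,g_2$ be smooth real functions, with $g_1,g_2$ supported in $[-2,2]$ and
$h'=g_1g_2$. Put $X=\epsilon A-m$, where $m\in\Z$. As $\epsilon\to0$, uniformly in
$m$, $u$ and $v$,
\[
\big|\bra v,i[h(X),H]u\ket-\epsilon\bra g_1(X)v,Bg_2(X)u\ket\big|
\le o(\epsilon)\,\|v\|_\infty\|u\|_\infty .
\]
\end{lem}

\begin{proof}
Let $D=i[h(X),H]-\epsilon g_1(X)Bg_2(X)$. We first show that $\|D\|=o(\epsilon)$.
Write $h'(x)=\int\kappa(t)\e^{itx}dt$ and $g_1(x)=\int\kappa_1(t)\e^{itx}dt$, with
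Schwartz functions $\kappa,\kappa_1$. Then
$h(x)=h(0)+\int\kappa(t)(it)^{-1}(\e^{itx}-1)\,dt$, and so
\[
i[h(X),H]=\int\kappa(t)\,\frac{H(\epsilon t)-H}{t}\,\e^{itX}dt,\qquad
[g_1(X),B]=\int\kappa_1(t)\,(B(\epsilon t)-B)\,\e^{itX}dt .
\]
By (R) and dominated convergence, the first operator is
$\epsilon Bh'(X)+o(\epsilon)$ and the second is $o(1)$, in norm and uniformly in $m$.
Hence $\|D\|=o(\epsilon)$.

Now let $Q_j=\one_{[-2^j,2^j)}(X)$, so that $\|Q_ju\|^2\le2^{j+1}\|u\|_\infty^2$.
Since $Q_j\to I$ strongly,
\begin{equation}\label{tele}
\bra v,Du\ket=\bra v,Q_2DQ_2u\ket
+\sum_{j\ge2}\bra v,(Q_{j+1}DQ_{j+1}-Q_jDQ_j)u\ket .
\end{equation}
The first term is at most $8\|D\|\|v\|_\infty\|u\|_\infty$ in modulus.

Fix $j\ge2$ and $r$ with $\epsilon r\le2^{j-1}$. The function $h$ is constant on
$(-\infty,-2]$ and on $[2,\infty)$, and $2^j-\epsilon r\ge2$. By Lemma \ref{l:band},
$[h(X),H_r]$ is therefore annihilated on either side by $\one_{[2^j,\infty)}(X)$ and
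by $\one_{(-\infty,-2^j)}(X)$. The same is true of $g_1(X)Bg_2(X)$. So in the $j$-th
term of \eqref{tele} we may replace $D$ by $i[h(X),H-H_r]$. This bounds that term by
\[
2^{j+4}\sup|h|\;\|H-H_r\|\,\|v\|_\infty\|u\|_\infty .
\]
Average this bound over $r\in[2^{j-2}/\epsilon,2^{j-1}/\epsilon]$ and sum over $j$.
The series in \eqref{tele} is then at most
\[
64\,\epsilon\sup|h|\int_{1/\epsilon}^\infty\|H-H_r\|\,dr\;\|v\|_\infty\|u\|_\infty
=o(\epsilon)\,\|v\|_\infty\|u\|_\infty . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:mourre}}

Replacing $(H,z)$ by $(H^*,\bar z)$ exchanges the two signs, so we assume (M$_+$).
Put $T=z-H$. Then $\im T\ge\im z-\sigma_+>0$, and $T$ is invertible. If
$\im z\ge\sigma_++1$, then $\|T^{-1}\|\le1$ and \eqref{amalgam} is clear. We may thus
suppose that $\|T\|$ stays bounded. All constants below are independent of $z$.

\medskip\noindent
\emph{Step 1: the Mourre estimate without projections.} Since $\im T\ge0$, every
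vector $v$ satisfies $\bra v,(\im T)v\ket\le\|v\|\|Tv\|$ and
\[
\|(\re T)v\|^2\le2\|Tv\|^2+2\|T\|\bra v,(\im T)v\ket\le4\|T\|\|v\|\|Tv\| .
\]
Moreover, $\sigma_+-\im H\le\im T$ and $\re B=i[A,S]$. Also
$E(\Delta)^\perp\le C(\re T)^2$, because $\Delta_0$ is at positive distance from
$\R\setminus\Delta$. Hence (M$_+$) gives a constant $C_0$ such that
\begin{equation}\label{mo}
a\|v\|^2\le\re\bra v,Bv\ket+C_0\|v\|\|Tv\|\qquad\text{for all }v.
\end{equation}

\medskip\noindent
\emph{Step 2: the energy estimate.} Fix $g\in C_0^\infty(-2,2)$ with $0\le g\le1$ and
$g=1$ on $[0,1]$. Let $h(x)=(1+2\int_{-\infty}^xg^2)^{1/2}$, so that $1\le h\le3$ and
$h'=(g/h)g$. We abbreviate $g(X)$ and $h(X)$ to $g$ and $h$, where
$X=\epsilon A-m$.

Let $Tu=f$, and put $M=\|u\|_\infty<\infty$. Since $\im T\ge0$,
\[
9M\|f\|_1\ge\im\bra h^2u,Tu\ket
=\im\bra hu,Thu\ket+\re\bra hu,i[h,H]u\ket\ge\re\bra hu,i[h,H]u\ket .
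\]
Lemma \ref{l:comm}, with $g_1=g/h$, $g_2=g$ and $v=hu$, turns this into
\begin{equation}\label{energy}
\re\bra gu,Bgu\ket\le9\epsilon^{-1}M\|f\|_1+o(1)M^2 .
\end{equation}

\medskip\noindent
\emph{Step 3: absorption.} Apply Lemma \ref{l:comm} to the commutator $[g,H]$, with
$g_2=g'$ and $g_1$ a cutoff equal to $1$ on the support of $g$. As
$\|v\|_\infty\le\|v\|$ and $\|g'(X)u\|\le2\sup|g'|\,M$, we get
$\|[g,H]u\|\le O(\epsilon)M$. Thus
\[
\|gu\|\le2M,\qquad \|Tgu\|=\|gf+[g,H]u\|\le\|f\|_1+O(\epsilon)M .
\]
Insert these bounds and \eqref{energy} into \eqref{mo}, with $v=gu$:
\[
a\|\Pi_mu\|^2\le a\|gu\|^2\le(9\epsilon^{-1}+2C_0)\,M\|f\|_1+o(1)M^2 .
\]
The right side does not depend on $m$, and the supremum of the left side is $aM^2$.
Fix $\epsilon$ so small that the $o(1)$ is at most $a/2$. Then
$M\le(2/a)(9\epsilon^{-1}+2C_0)\|f\|_1$, which is \eqref{amalgam}.

Finally, $\|\bra A\ket^{-s}\Pi_n\|\le C\bra n\ket^{-s}$, and this sequence is square
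summable for $s>1/2$. Hence $\|\bra A\ket^{-s}f\|_1\le C_s\|f\|$ and
$\|\bra A\ket^{-s}u\|\le C_s\|u\|_\infty$, and \eqref{lap3} follows. \qed

\subsection{Proof of Corollary \ref{c:mourre}}

The remaining deductions are standard (compare \cite[Section 7.2]{abg} and
\cite{ro2}), and we include them for completeness.

(a) If $Hu=(\lambda+i\sigma_\pm)u$, then $\bra u,(\sigma_\pm-\im H)u\ket=0$. The
operator $\sigma_\pm-\im H$ has a sign, so it annihilates $u$, and $Su=\lambda u$.
Any eigenvector $u$ of $S$ satisfies
\[
\bra u,(S(t)-S)\e^{itA}u\ket=\bra u,[\e^{itA},S]u\ket=0 .
\]
Dividing by $t$ and letting $t\to0$ gives $\bra u,i[A,S]u\ket=0$. An infinite
orthonormal sequence $(u_n)$ of eigenvectors of $S$ with eigenvalues in $\Delta$
would thus satisfy $0\ge c+\bra u_n,Ku_n\ket\to c$, which is impossible.

(b) For a bounded selfadjoint $Y$ and an orthogonal projection $\Pi$, the
Cauchy--Schwarz inequality gives, for $c>0$,
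\begin{equation}\label{cs}
\Pi Y\Pi\ge c\Pi\quad\Longrightarrow\quad
Y\ge\tfrac c2\Pi-\big(\|Y\|+2\|Y\|^2/c\big)\Pi^\perp .
\end{equation}
Let $\lambda\in\overline{\Delta_0}$. As an open interval $J$ shrinks to $\lambda$, we
have $E(J)\to0$ strongly, hence $\|E(J)KE(J)\|\to0$. By (M) and \eqref{cs}, both
conditions (M$_\pm$) hold on a small $J$, with $\beta=0$. Theorem \ref{t:mourre} then
gives \eqref{lap3} on a neighborhood of $\lambda$, and finitely many such
neighborhoods cover $\overline{\Delta_0}$. \qed

\subsection{Proof of Theorems \ref{t:sign} and \ref{t:weak}}

Take $H=H_V$ and $A=A_0$. By \eqref{logistic}, $H_0\in\Coo(A_0)$, so $H$ has the
regularity assumed of $V$. Since $\im V$ is compact and $\pm\im V\ge0$, we have
$\sigma_\mp=0$. Choose an open interval $\Delta'\supset\overline\Delta$ with closure
in $(0,4)$. On $\Delta'$ we have $x(4-x)\ge c>0$. The operator $Y=H_0(4-H_0)$ differs
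from $S(4-S)$ by a compact operator. Hence, for some compact $K$,
\begin{equation}\label{last}
E(\Delta')YE(\Delta')\ge cE(\Delta')+K .
\end{equation}

In Theorem \ref{t:sign}, the commutator $[A_0,\re V]$ is compact. This is assumed in
(a). In (b) it follows from (R), since $i[A_0,\re V]$ is the norm limit of the
compact operators $((\re V)(t)-\re V)/t$. By \eqref{comm} and \eqref{last}, (M) holds
on $\Delta'$, and Corollary \ref{c:mourre} gives both assertions.

In Theorem \ref{t:weak}, the hypothesis and \eqref{comm} give
$i[A_0,S]\pm\beta\im V\ge Y$. The compression of $Y$ to the range of $E(\Delta')$ is
nonnegative. It is injective, because $H_0$ has no eigenvalue. By \eqref{last}, its
essential spectrum lies in $[c,\infty)$. It is therefore bounded below by a positive
constant. By \eqref{cs}, (M$_\mp$) holds on $\Delta'$, and Theorem \ref{t:mourre}
gives \eqref{lap2} on $\Delta$. \qed

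\end{document}
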